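\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Open Problem}

\title{On Monochromatic Plane Spanning Trees\\ of Complete Topological Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{simple} when no two edges have more than one point in common. K\'arolyi, Pach, and T\'oth proved in 1997 that every straight-line drawing of the complete graph $K_n$ with red and blue edges contains a monochromatic plane spanning tree. We prove that the same holds for every simple drawing of $K_n$, which settles a problem of Aichholzer et al.
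Our main structural result strengthens the theorem of Garc\'ia, Pilz, and Tejel that maximal plane subgraphs are 2-connected: the plane augmentations of a connected plane subgraph with a cut vertex form a contractible simplicial complex. The monochromatic tree is then obtained from a fixed-point argument.

\medskip
\textbf{\textit{Math. Subj. Class.}}: 05C10, 05C55, 05E45.
\end{abstract}

\section{Introduction}

A \emph{topological drawing} of a graph assigns distinct points of the sphere to the vertices, and to each edge a simple curve that joins its two endpoints and avoids all other vertices. The drawing is \emph{simple} if any two edges share at most one point, this point being a common endpoint or a proper crossing. Throughout, $D_n$ is a simple drawing of $K_n$ with vertex set $V$. A subgraph is \emph{plane} if no two of its edges cross in $D_n$.

If the edges of $K_n$ are colored red and blue, then one of the color classes contains a spanning tree. Bialostocki and Dierker conjectured that in a straight-line drawing this tree can be chosen to be plane, and K\'arolyi, Pach, and T\'oth~\cite{kpt} proved it. Their argument uses the convex hull and splits the point set by lines into parts whose edges cannot cross each other. Neither tool is available in a general simple drawing.

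Aichholzer, Hoffmann, Obenaus, Paul, Perz, Seiferth, Vogtenhuber, and Weinberger~\cite{colored} posed the problem of extending the theorem to all simple drawings. They solved it for cylindrical drawings. They also considered a relaxation in which there are $k$ colors and the tree only has to miss one of them, and they established it for monotone drawings with $k=\lceil (n+5)/6\rceil$. The case of the twisted drawing follows from a result of Bar\'at, Gy\'arf\'as, and T\'oth~\cite{bgt} on non-nested trees in ordered graphs. To our knowledge, the general problem has remained open. We solve it here: \emph{for every red-blue coloring of the edges of $D_n$ there is a monochromatic plane spanning tree} (Theorem~\ref{thm:main}).

We build on two results about adding edges to a plane subgraph.

\begin{lemma}[Fulek and Ruiz-Vargas~\cite{frv}]\label{lem:frv}
Let $F$ be a connected plane subgraph of $D_n$ with at least two vertices. Every vertex not in $F$ is joined to vertices of $F$ by at least two edges that cross no edge of $F$.
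\end{lemma}

\begin{theorem}[Garc\'ia, Pilz, and Tejel~\cite{gpt}]\label{thm:gpt}
For $n\ge 3$, every plane subgraph of $D_n$ is contained in a 2-connected spanning plane subgraph.
\end{theorem}

Garc\'ia, Pilz, and Tejel also locate the two edges of Lemma~\ref{lem:frv}. The first crossing on a blocked edge determines two regions, and a descent finds an uncrossed edge in each of them~\cite[Proposition~2]{gpt}. This idea is the starting point of our work.

In Section~\ref{sec:rays}, we carry out that descent in regions that have crossing points on their boundary. In Section~\ref{sec:structure}, we use it to strengthen Theorem~\ref{thm:gpt}. For a connected plane subgraph with a cut vertex, that theorem says that the complex of its plane augmentations is nonempty, and we prove that the complex is contractible. In Section~\ref{sec:set}, we deduce that the ways of attaching a whole set of vertices to a plane subgraph, using no edge inside the set, form an acyclic space.

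Section~\ref{sec:tree} contains the fixed-point argument. We give heights to the vertices and consider connected plane subgraphs with no edge between vertices of equal height. If there were no monochromatic tree, the red edges of such subgraphs would define new heights that never agree with the given ones. The acyclicity result rules this out.

\section{Uncrossed edges next to a crossing}\label{sec:rays}

After a small perturbation, which does not change the crossing pairs, we may assume that no three edges cross at one point. For points $x,y$ of an edge, the \emph{arc} $xy$ is the closed part of that edge between them. All discs are closed.

Fix a vertex $v$ and a set $W\subseteq V\setminus\{v\}$. The edges from $v$ to $W$, directed away from $v$, are called \emph{rays}. Suppose that a ray $\sigma$ crosses an edge $\omega$ at $x$, and let $p\in W$ be an endpoint of $\omega$. Walk along $\omega$ from $x$ to $p$. Let $y$ be the first point at which a ray crosses $\omega$ in the direction opposite to that of $\sigma$, or $y=p$ if there is no such point, and let $\rho$ be the ray through $y$. The arcs $vx$, $xy$, and $yv$ form a simple closed curve. The disc $\Omega$ that is bounded by this curve and does not contain the continuation of $\sigma$ is the \emph{pocket of $x$ towards $p$}, and $\rho$ is its \emph{last ray}. Pockets are the regions used in the proof of~\cite[Proposition~2]{gpt}.

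\begin{lemma}\label{lem:pocket}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The arc $xp$ and the whole ray $\rho$ lie in $\Omega$. The part of $\sigma$ after $x$ and the part of $\omega$ not in $xp$ are disjoint from $\Omega$.
\item[(b)] Every ray meets $\Omega$ in an initial part, possibly just $v$.
\item[(c)] If both endpoints of $\omega$ are in $W$, the two pockets of $x$ intersect only in the arc $vx$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along $xy$, the pocket lies on the side of $\omega$ from which $\sigma$ arrives. Hence the continuations of $\sigma$ and $\omega$ at $x$ start outside $\Omega$ and, if $y\ne p$, those of $\rho$ and $\omega$ at $y$ start inside. By simplicity, none of them meets $\partial\Omega$ again. This gives (a). Any other ray can meet $\partial\Omega\setminus\{v\}$ only by crossing $xy$ in the same direction as $\sigma$, that is, by leaving $\Omega$. This gives (b).

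The last ray of the other pocket meets $\omega$ outside $xp$, at a point not in $\Omega$. It therefore does not cross $xy$, and it meets $\Omega$ only in $v$. So, apart from $vx$, the boundary of each pocket is disjoint from the other pocket, and (c) follows.
\end{proof}

Let $t$ be a vertex. A \emph{window region for $t$} is a disc $\Sigma$, with $t\notin\Sigma$, bounded by a plane path $\pi$ with at least one edge and by a curve $\varepsilon$ of the following form. The curve $\varepsilon$ consists of an arc of an edge, called the \emph{window}, and one or two \emph{side pieces}. A side piece is the part of the edge from an end of $\pi$ to $t$ up to its crossing with the edge of the window. At each such crossing, $\Sigma$ occupies exactly one of the four angles. If there is only one side piece, the window ends at the other end of $\pi$.

\begin{lemma}\label{lem:window}
Let $\Sigma$ be a window region for $t$, and let $v$ be a vertex in its interior that is not an endpoint of an edge contributing to $\partial\Sigma$. Let $W$ consist of the vertices of $\pi$ and one vertex outside $\Sigma$. Suppose that a ray first meets $\partial\Sigma$ at a crossing $x$ with an edge $\omega$, and that $p$ is an endpoint of $\omega$ with $xp\subseteq\partial\Sigma$. If the pocket of $x$ towards $p$ does not contain $t$, then it contains a ray that lies in $\Sigma$.
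\end{lemma}
\begin{proof}
Suppose not, and take a counterexample whose pocket $\Omega$ contains the fewest vertices of $W$. Every ray contained in $\Omega$ then first meets $\partial\Sigma$ at a crossing, which we call its \emph{hit}.

We first show that no such hit lies on $\pi\cup xp$. Suppose that a ray $\sigma'\subseteq\Omega$ has its hit $x'$ there, on an edge $\omega'$. The point $x'$ divides $\omega'$ into two halves, and at least one half lies in $\Omega\cap\partial\Sigma$. Indeed, if $\omega'=\omega$, this is the half $x'p$. Otherwise $\omega'$ is an edge of $\pi$, and it can meet $\partial\Omega$ only on the last ray, so at most once. By Lemma~\ref{lem:pocket}(b), the pocket of $x'$ along a half contained in $\Omega$ has its boundary in $\Omega$. Such a pocket is thus contained in $\Omega$ or contains the whole exterior of $\Omega$. If the other half leaves $\Omega$, the second alternative is excluded by Lemma~\ref{lem:pocket}(a). If both halves lie in $\Omega$, it is excluded for one of the two pockets by Lemma~\ref{lem:pocket}(c). So some pocket of $x'$ is contained in $\Omega$. It misses the endpoint of $\sigma'$, and it is a smaller counterexample.

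In particular, the last ray $\rho$ of $\Omega$ has its hit $x_1$ on $\varepsilon\setminus xp$. The arcs $vx$ and $vx_1$ are both part of $\partial\Omega$, and they cut $\Sigma$ into two sectors. Consider the sector that lies on the same side of these arcs as $\Omega$. Its boundary runs along $\partial\Sigma$ from $x$ to $p$, then along $\pi$ to an end $e$ of $\pi$, and then along a part $\varepsilon_1$ of $\varepsilon$ to $x_1$. Starting from $x_1$, the curve $\varepsilon_1$ enters $\Omega$, and it can leave $\Omega$ only through $\rho$. If it meets $\rho$ again, put $\sigma'=\rho$. Otherwise $\varepsilon_1\subseteq\Omega$, and we put $\sigma'=ve$. This ray lies in $\Omega$ and starts in our sector, so its hit is on $\varepsilon_1$.

In both cases, follow $\varepsilon_1$ from the hit of $\sigma'$ towards $e$ until it meets $\sigma'$ again. This part $\varepsilon_2$ of $\varepsilon$ and an arc of $\sigma'$ form a simple closed curve $C\subseteq\Omega\setminus\{v\}$. The part of $\sigma'$ before its hit lies on the side of $C$ that $\Sigma$ occupies along $\varepsilon_2$, and so does $v$.

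By simplicity, the ends of $\varepsilon_2$ lie on different edges, so one of them lies on a side piece. The edge of that side piece continues from the window into the other side of $C$. It has already met $\sigma'$ and the edge of the window, and it shares the endpoint $t$ with the edge of the other side piece, if there is one. Hence it reaches $t$ without meeting $C$ again, and $C$ separates $v$ from $t$. This is impossible, because $v\in\partial\Omega$ can be joined to $t$ through the exterior of $\Omega$.
\end{proof}

A \emph{corner} is one of the four angles at a crossing $z$ of two edges. The two arcs that bound this angle, from $z$ to endpoints of the edges, are its \emph{sticks}. The two remaining arcs are its \emph{stubs}. Suppose that a third edge meets both sticks, possibly at their end vertices. The arc of this edge between the two sticks forms a simple closed curve with parts of the sticks. The disc bounded by this curve that contains the angle is a \emph{triangle at the corner}, and the arc is its \emph{base}. By simplicity,
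\begin{equation}\label{eq:stubs}
\text{a triangle at a corner meets the stubs of that corner only in } z.
\end{equation}

A \emph{cell} is a disc $Z$ whose boundary consists of two disjoint plane paths $\alpha=(a,\dots,a')$ and $\beta=(b,\dots,b')$, the sticks $az$ and $bz$ of a corner, and one of the following:
\begin{enumerate}
\item[(i)] two edges $a'r$ and $b'r$;
\item[(ii)] the sticks $a'z'$ and $b'z'$ of a second corner, whose stubs meet $Z$ only in $z'$.
\end{enumerate}
The paths may be single vertices. At each corner, $Z$ occupies the angle of that corner. The \emph{far end} $K$ of the cell is $\{r\}$ in case (i), and the union of the two stubs at $z'$ in case (ii).

\begin{proposition}\label{prop:cell}
If no edge from $\alpha$ to $\beta$ lies in the cell $Z$, then some triangle at the corner $z$ contains $K$ in its interior.
\end{proposition}
\begin{proof}
We use induction on the number of vertices on $\partial Z$. The proof has three steps.

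\medskip\noindent\emph{Step 1: trimming the cell.}
In case (i), put $Z^*=Z$, $a^*=a'$, $b^*=b'$, $z^*=r$, and $K^*=\{r\}$. Let $Q$ be the disc bounded by the cycle $a'rb'$ that contains the angle of $Z$ at $r$.

In case (ii), let $a's$ and $b't$ be the edges crossing at $z'$. Let $a^*$ be the vertex of $\alpha$ closest to $a$ such that the edge $a^*s$ stays in $Z$ until it reaches the stick $b'z'$. Let $b^*$ be the vertex of $\beta$ closest to $b$ such that $b^*t$ stays in $Z$ until it reaches the stick $a'z'$. The vertices $a'$ and $b'$ have these properties, so $a^*$ and $b^*$ exist. The two initial parts cross at a point $z^*$ of $Z$. Let $Z^*$ be the part of $Z$ that is cut off by the sticks $a^*z^*$ and $b^*z^*$ and contains $z$. Let $Q$ be the triangle at this new corner whose base is the edge $a^*b^*$.

Let $K^*$ be the union of two curves starting at $z^*$. One follows $a^*s$ up to $b't$, and then $b't$ up to $t$. The other follows $b^*t$ up to $a's$, and then $a's$ up to $s$. Thus $K\subseteq K^*$ and $K^*\cap Z^*=\{z^*\}$. We also have $K^*\cap Q=\{z^*\}$. For the parts of $K^*$ on the stubs at $z^*$, this is~\eqref{eq:stubs}. If $b^*\neq b'$, the part on $b't$ has both ends on these stubs and outside $Q$. It avoids the sticks at $z^*$ and meets the edge $a^*b^*$ at most once, so it avoids $Q$. The part on $a's$ is symmetric.

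In both cases, let $\Pi$ be the part of $\partial Z^*$ that runs from $a$ through $z^*$ to $b$. Its side facing $Z^*$ is called the \emph{inner side}.

\medskip\noindent\emph{Step 2: finding a gate.}
Let $\Pi'$ be a subcurve of $\Pi$ that ends at vertices and contains $a^*z^*b^*$. Consider a curve $\delta$ that meets $\Pi'$ exactly in the two ends of $\delta$ and is of one of the following kinds:
\begin{itemize}
\item an edge between two vertices of $\Pi'$;
\item in case (ii), the part of an edge $us$ from a vertex $u\ne a^*$ of $\alpha$ to a crossing with the stick $b^*z^*$, or the part of an edge $ut$ from a vertex $u\neq b^*$ of $\beta$ to a crossing with the stick $a^*z^*$.
\end{itemize}
Let $\Sigma$ be the disc bounded by $\delta$ and the part of $\Pi'$ between its ends, lying on the inner side of that part. We call $\delta$ a \emph{gate} of $\Pi'$ if $\Sigma$ meets $\Pi'\cup K^*$ only in that part of $\Pi'$. Note that if an end of a gate is not an end of $\Pi'$, the gate reaches it from the inner side.

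We claim that $\Pi$ has a gate. The edge $a^*b^*$ is a gate of $a^*z^*b^*$, with $\Sigma=Q$. Suppose that $\delta$ is a gate of $\Pi'$, and extend $\Pi'$ at an end $c$ by the next edge $cv$ of $\Pi$. If $cv\setminus\{c\}$ avoids $\Sigma$, then $\delta$ is still a gate. Otherwise $cv$ crosses $\delta$ once, or it starts into $\Sigma$ at an end of $\delta$. Either way, $v$ is in the interior of $\Sigma$. We find a curve $\delta'\ne cv$ of one of the above kinds that runs inside $\Sigma$ from $v$ to $\Pi'$.

If $\partial\Sigma$ is a cycle of $D_n$, Lemma~\ref{lem:frv} gives two edges from $v$ that lie in $\Sigma$, and one of them is not $cv$. Otherwise we are in case (ii), and by symmetry we may assume $v\in\beta$. There are two possibilities.
\begin{itemize}
\item The gate $\delta$ is an edge or a part of an edge $ut$. Then $\Sigma$ is a window region for $t$, with its window on the stick $a^*z^*$. The edge $vt$ has to leave $\Sigma$, and it cannot cross a side piece. If it first meets $\partial\Sigma$ in the window, we take its initial part as $\delta'$. If not, it first crosses an edge of the boundary path. By Lemma~\ref{lem:pocket}(a), neither pocket of this crossing contains $t$. Lemmas~\ref{lem:window} and~\ref{lem:pocket}(c) give two different edges from $v$ that lie in $\Sigma$, and one of them is not $cv$.
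\item The gate $\delta$ is a part of an edge $us$. Then $\Sigma$ is a window region for $s$ with no vertex of $\beta$ on its boundary. So $c\notin\Sigma$, and $vc$ leaves $\Sigma$ by crossing $\delta$. By Lemma~\ref{lem:pocket}(a), the pocket of this crossing towards $u$ does not contain $s$. Lemma~\ref{lem:window} gives an edge $\delta'$ from $v$ that lies in $\Sigma$.
\end{itemize}
Apart from its end on $\Pi'$, the curve $\delta'$ lies in the interior of $\Sigma$ and so avoids $\Pi'\cup K^*$. It meets $cv$ only in $v$. Unless it ends at an end of $\Pi'$, it reaches $\Pi'$ from the inner side. Hence the rest of $\Pi'$ and the curves of $K^*\setminus\{z^*\}$ start outside the disc of $\delta'$, and they never meet its boundary. So $\delta'$ is a gate of $\Pi'\cup cv$, and the claim follows.

\medskip\noindent\emph{Step 3: using the gate.}
Let $\delta$ be a gate of $\Pi$. It is not part of an edge through $z$, since it would then leave $Z^*$ at $z$ and could not return.

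Suppose first that $\delta\not\subseteq Z^*$, and let $h$ be the closure of a component of $\delta\setminus Z^*$. The ends of $h$ are not interior points of $\Pi$, so they lie on the sticks $az$ and $bz$, and by simplicity there is one on each. Thus $h$ is the base of a triangle $T$ at $z$, and $T$ contains $Z^*$. The connected set $K^*$ contains $z^*\in T$ and avoids $\partial T$. Hence $K\subseteq K^*$ lies in the interior of $T$, as required.

Suppose next that $\delta$ is an edge contained in $Z^*$. It does not join $\alpha$ to $\beta$. So it joins two vertices of the same path or, in case (i), a vertex of a path to $r$. Cutting $Z$ along $\delta$ gives a cell with fewer vertices, the same corner $z$, and the same far end. We finish by induction.

It remains to exclude that $\delta\subseteq Z^*$ is of the second kind, say a part of $ut$. Here $u$ is closer to $b$ than $b^*$. Follow $ut$ until it first meets $\partial Z$ after $u$. It cannot cross $b^*t$, and it cannot cross $a^*s$ a second time. So it arrives at the stick $a'z'$, or it crosses an edge of $\alpha$ at a point $x$. The first alternative contradicts the choice of $b^*$. In the second, the part of $Z$ between the arc $ux$ and $z'$ is a cell with corners $x$ and $z'$, and it does not have $a$ as a vertex. By induction, a triangle at $x$ contains $t\in K$. But $t$ lies on a stub of the corner $x$, contradicting~\eqref{eq:stubs}.
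\end{proof}

\section{Structure of the plane augmentations}\label{sec:structure}

We identify a finite poset with its order complex, whose simplices are the chains. Sets of graphs are ordered by inclusion. A space is \emph{acyclic} if it has the integral homology of a point. In particular, contractible and acyclic spaces are nonempty. We use the following standard facts; see~\cite{bjorner}, and~\cite{quillen,barmak} for (T1).
\begin{enumerate}
\item[(T1)] Let $\theta\colon P\to Q$ be order-preserving. If $\theta^{-1}(Q_{\ge q})$ is contractible for every $q\in Q$, then $\theta$ is a homotopy equivalence. If all these fibers are acyclic, then $\theta$ induces isomorphisms in homology. The same holds with $Q_{\le q}$ in place of $Q_{\ge q}$.
\item[(T2)] If $\theta\colon P\to P$ is order-preserving and $\theta(x)\le x$ for all $x$, then $P\simeq\theta(P)$.
\item[(T3)] If $P_{>x}$ is contractible, then $P\simeq P\setminus\{x\}$.
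\item[(T4)] The union of two contractible complexes that intersect in a contractible subcomplex is contractible.
\end{enumerate}

Let $\Phi$ be a face of a connected plane subgraph $F$, and suppose that its boundary walk visits a vertex $r$ at least twice. Write the walk as
\[
r,a_1,\dots,a_p,r,b_q,\dots,b_1,\qquad p,q\ge1,
\]
where further repetitions are allowed. A \emph{diagonal} of $\Phi$ is an edge between vertices of $F$ whose interior lies in $\Phi$. It joins two positions of the walk. We call it a \emph{rung} if it joins a position $a_i$ to a position $b_j$.

\begin{lemma}\label{lem:rungs}
The sets of pairwise non-crossing rungs form a contractible complex.
\end{lemma}
\begin{proof}
We restrict the drawing to the vertices of the walk, and first remove the further repetitions by the usual duplication of vertices. Suppose that the vertex $u$ at a position $a_i$ or $b_j$ occurs at another position too. The two boundary edges $uw$ and $uw'$ at this position are then distinct. After a homeomorphism, the edges at $u$ are radii of a small disc, and the angle of $\Phi$ at this position is convex. Place a new vertex $u'$ in this angle, close to $u$, and join it to $u$ by a segment. For every other vertex $x$, draw $u'x$ straight to the boundary of the disc and then closely alongside $ux$, without crossing $ux$. This gives a simple drawing of a larger complete graph.

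Replace $w,u,w'$ by $w,u',w'$ in the walk. This removes a thin strip from $\Phi$. The diagonals at the chosen position are replaced by their copies at $u'$, and no other diagonal appears or disappears. So the complex of rungs is unchanged. Repeating the operation, we may assume that $r$ and all the $a_i$ and $b_j$ are distinct, and that there are no other vertices.

Order the rungs by $a_ib_j\le a_{i'}b_{j'}$ if $i\le i'$ and $j\le j'$. Since $\Phi$ is an open disc and the drawing is simple, two rungs cross exactly when they are incomparable. Our complex is therefore the order complex of this poset $U_0$. By Theorem~\ref{thm:gpt}, some edge $a_ib_j$ does not cross the walk. No face of the walk other than $\Phi$ is incident to both of its endpoints, so $U_0\ne\emptyset$. Suppose that $U_0$ is not contractible.

Let $U$ be any nonempty, non-contractible set of rungs. List its minimal elements $m_1,\dots,m_l$ by increasing first index, and hence by decreasing second index. Each $U_{\ge m_j}$ is a cone, and
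\[
(U_{\ge m_1}\cup\dots\cup U_{\ge m_j})\cap U_{\ge m_{j+1}}=U_{\ge m_j}\cap U_{\ge m_{j+1}} .
\]
By (T4), one of the sets on the right is not contractible. (For a related analysis of two-dimensional posets, see~\cite{clm}.) Applying this repeatedly, we obtain sets $U_0\supsetneq U_1\supsetneq\dots\supsetneq U_k=\emptyset$, with $k\ge1$, and distinct minimal elements $f_i,g_i$ of $U_{i-1}$ such that $U_i$ consists of all rungs above both $f_i$ and $g_i$.

The rungs $f_i$ and $g_i$ cross at a point $z_i$, and rungs from different pairs do not cross. The \emph{left corner} at $z_i$ is the one whose sticks end at the $a$-endpoint and the $b$-endpoint of smaller index. The \emph{right corner} is the opposite one. The sticks of each are the stubs of the other. The pairs cut out cells $Z_0,\dots,Z_k$ from the closure of $\Phi$. The cell $Z_0$ lies between $r$ and the left corner at $z_1$. For $0<i<k$, the cell $Z_i$ lies between the right corner at $z_i$ and the left corner at $z_{i+1}$. The cell $Z_k$ lies between the right corner at $z_k$ and $r$.

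None of these cells contains a rung. For $Z_k$, this is because $U_k=\emptyset$. For $i<k$, such a rung would be an element of $U_i$ below the two distinct minimal elements $f_{i+1}$ and $g_{i+1}$. So Proposition~\ref{prop:cell} gives, for $1\le i\le k$,
\begin{itemize}
\item a triangle $R_i$ at the right corner of $z_i$, whose interior contains the sticks of the right corner at $z_{i+1}$ if $i<k$, and contains $r$ if $i=k$;
\item a triangle $L_i$ at the left corner of $z_i$, whose interior contains the sticks of the left corner at $z_{i-1}$ if $i>1$, and contains $r$ if $i=1$.
\end{itemize}

We claim that $L_i\cap R_i=\{z_i\}$, and that $L_i\cap R_j=\emptyset$ for $i<j$. We use induction on $j-i$, and we disregard the point $z_i$ when $i=j$. First, the sticks of the corner of each of the two triangles avoid the other triangle. For $i=j$, this is~\eqref{eq:stubs}. For $i<j$, the sticks of the right corner at $z_j$ lie in the interior of $R_{j-1}$, which avoids $L_i$. Likewise, the sticks of the left corner at $z_i$ lie in the interior of $L_{i+1}$, which avoids $R_j$.

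It follows that the base of each triangle has both ends outside the other triangle, and can meet the boundary of the other triangle only in its base. The two bases are arcs of edges, and neither contains an end of the other. So they are disjoint or cross exactly once. A single crossing would put an end of one base inside the other triangle. Hence the boundary of each triangle avoids the other triangle, which proves the claim.

Since $r\in L_1\cap R_k$, we have a contradiction.
\end{proof}

For a plane subgraph $F$, let $\mathcal A(F)$ be the complex of its plane augmentations. Its faces are the sets $G$ of edges between vertices of $F$ such that $G$ contains no edge of $F$ and $F\cup G$ is plane.

\begin{theorem}\label{thm:link}
If a plane subgraph $F$ of $D_n$ is connected and has a cut vertex, then $\mathcal A(F)$ is contractible.
\end{theorem}
\begin{proof}
The complex $\mathcal A(F)$ is the join, over the faces of $F$, of their complexes of non-crossing diagonals. It suffices to show that one factor is contractible. Take a face $\Phi$ whose boundary walk visits a cut vertex $r$ twice, and define rungs as above.

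Let $G$ be a non-crossing set of diagonals of $\Phi$ that are not rungs. No edge of $G$ separates the two chosen positions of $r$, so one face of $F\cup G$ inside $\Phi$ is incident to both. The rungs of that face are exactly the rungs of $\Phi$ that do not cross $G$. By Lemma~\ref{lem:rungs}, their complex $\mathcal R(G)$ is contractible.

The complex of $\Phi$ is built from $\mathcal R(\emptyset)$ by going through the nonempty sets $G$ in order of increasing size, and attaching the join $G*\mathcal R(G)$ along $\partial G*\mathcal R(G)$. Both joins are contractible, so (T4) applies at every step.
\end{proof}

Let $\mathcal X(F)$ be the poset of connected plane subgraphs that contain $F$ and have the same vertex set as $F$. A subset of $\mathcal X(F)$ is called \emph{ample} if it is closed upwards and contains every member of $\mathcal X(F)$ that has no cut vertex.

\begin{corollary}\label{cor:ample}
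Every ample subset of $\mathcal X(F)$ is homotopy equivalent to $\mathcal X(F)$.
\end{corollary}
\begin{proof}
Remove the graphs outside the subset in order of increasing size. When $G$ is removed, it has a cut vertex and all graphs above it are still present. These graphs form the poset of nonempty faces of $\mathcal A(G)$. Apply Theorem~\ref{thm:link} and (T3).
\end{proof}

\section{Adding a set of vertices}\label{sec:set}

We first add the new vertices one at a time, allowing edges between them.

\begin{lemma}\label{lem:connected}
If a plane subgraph $F$ consists of one connected graph and any number of isolated vertices, then $\mathcal X(F)$ is contractible.
\end{lemma}
\begin{proof}
We use induction on the number of components. If $F$ is connected, it is the least element of $\mathcal X(F)$. Otherwise let $v$ be an isolated vertex. The graphs $G\in\mathcal X(F)$ for which $G-v$ is connected form an ample subset. Map this subset to $\mathcal X(F-v)$ by $G\mapsto G-v$.

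For $H\in\mathcal X(F-v)$, consider the fiber of all $G$ with $G-v\supseteq H$. Delete from each of them the edges that are neither in $H$ nor incident to $v$. By (T2), the fiber is homotopy equivalent to the poset of nonempty sets of edges from $v$ to $H$ that do not cross $H$. Such edges exist by Lemma~\ref{lem:frv}, or trivially if $H$ is a single vertex, and they do not cross each other. So this poset has a greatest element and is contractible. By (T1) and Corollary~\ref{cor:ample}, $\mathcal X(F)\simeq\mathcal X(F-v)$.
\end{proof}

We now forbid all edges between the new vertices, and possibly also all edges from them to one old vertex.

\begin{proposition}\label{prop:attach}
Let $F$ be a connected plane subgraph with vertex set $A$, and let $A'\subseteq A$ be nonempty with $|A\setminus A'|\le1$. Let $B\subseteq V\setminus A$ be nonempty. Let $\mathcal Y$ be the poset of sets $G$ of edges between $A'$ and $B$ such that $F\cup G$ is plane and every vertex of $B$ is incident to an edge of $G$. Then $\mathcal Y$ is acyclic.
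\end{proposition}
\begin{proof}
For a nonempty set $S\subseteq B$, let $\mathcal L(S)$ be the complex of all sets $G$ of edges between $A'$ and $S$ such that $F\cup G$ is plane. We first show that $\mathcal L(S)$ is contractible.

Let $F_S$ be $F$ with the vertices of $S$ added as isolated vertices. If a member of $\mathcal X(F_S)$ has no edge between $A'$ and $S$, then $A\setminus A'$ consists of a cut vertex of that graph. So the members that do have such an edge form an ample subset, which is contractible by Corollary~\ref{cor:ample} and Lemma~\ref{lem:connected}. Map each of them to its set of edges between $A'$ and $S$, a nonempty face of $\mathcal L(S)$. The graphs whose image contains a given nonempty face $G$ form the poset $\mathcal X(F_S\cup G)$, which is contractible by Lemma~\ref{lem:connected}. By (T1), $\mathcal L(S)$ is contractible.

Let $\Delta$ be the simplex with vertex set $B$. Sending each edge to its endpoint in $B$ defines a simplicial map from $\mathcal L=\mathcal L(B)$ to $\Delta$. The preimage of the closed face $S$ is $\mathcal L(S)$. By (T1), the preimage $\mathcal L_0$ of $\partial\Delta$ is homotopy equivalent to $\partial\Delta$; both are empty if $|B|=1$. As $\mathcal L$ is contractible, $H_j(\mathcal L,\mathcal L_0)$ is $\mathbb Z$ for $j=|B|-1$, and $0$ otherwise.

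The preimage $Y$ of the barycenter of $\Delta$ is a complex of products of simplices, and its poset of nonempty faces is $\mathcal Y$. Rescaling the barycentric coordinates of the edges at each vertex of $B$ gives a homeomorphism $\mathcal L\setminus\mathcal L_0\cong Y\times\operatorname{int}\Delta$. Passing to one-point compactifications, we get $H_j(Y)\cong H_{j+|B|-1}(\mathcal L,\mathcal L_0)$ for all $j$. Hence $Y$, and with it $\mathcal Y$, is acyclic.
\end{proof}

\section{Finding a monochromatic tree}\label{sec:tree}

Let $n\ge3$, and fix a vertex $r$. A \emph{height function} is a map $g\colon V\to[0,1]$ with $g(r)=1$ and $\min g=0$. Let $\mathcal Y(g)$ be the poset of spanning plane subgraphs of $D_n$ in which
\begin{itemize}
\item no edge joins two vertices of equal height, and
\item every vertex $v\ne r$ is adjacent to $r$ or to a vertex lower than $v$.
\end{itemize}
By the second condition, all these graphs are connected.

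\begin{lemma}\label{lem:heights}
For every height function $g$, the poset $\mathcal Y(g)$ is acyclic.
\end{lemma}
\begin{proof}
Partition $V\setminus\{r\}$ into classes $B_1,\dots,B_m$ of equal height, in increasing order. Let $A_j=\{r\}\cup B_1\cup\dots\cup B_{j-1}$. Put $A_j'=A_j\setminus\{r\}$ if $B_j$ has height $1$, and $A'_j=A_j$ otherwise. Since $B_1$ has height $0$, every $A'_j$ is nonempty. A plane spanning subgraph belongs to $\mathcal Y(g)$ exactly when each of its edges joins some $B_j$ to $A'_j$, and each vertex of each $B_j$ has a neighbor in $A'_j$.

Let $\mathcal Y_j$ be the poset of plane graphs on $A_{j+1}$ that satisfy these conditions for $B_1,\dots,B_j$. So $\mathcal Y_0$ is a point and $\mathcal Y_m=\mathcal Y(g)$. Consider the restriction map $\mathcal Y_j\to\mathcal Y_{j-1}$, and a graph $F\in\mathcal Y_{j-1}$. By (T2), the poset of graphs whose restriction contains $F$ is homotopy equivalent to the poset of those whose restriction equals $F$. The latter is acyclic by Proposition~\ref{prop:attach}. By (T1), all the $\mathcal Y_j$ have the same homology.
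\end{proof}

\begin{theorem}\label{thm:main}
Every simple drawing of $K_n$ whose edges are colored red and blue contains a monochromatic plane spanning tree.
\end{theorem}
\begin{proof}
The cases $n\le2$ are trivial. Let $n\ge3$, and suppose that there is no such tree. Let $\mathcal X$ be the poset of connected spanning plane subgraphs of $D_n$. Then every member of $\mathcal X$ has a red edge, and its red edges do not connect $V$.

A point $x$ of the order complex of $\mathcal X$ is a convex combination of the graphs in a chain. Define the \emph{weight} of an edge at $x$ as the sum of the coefficients of the graphs that contain it. The edges of positive weight form a member of $\mathcal X$, the \emph{support} of $x$. So the largest weight $M(x)$ of a red edge is positive. For $v\ne r$, let $c_v(x)$ be the maximum, over all red paths from $r$ to $v$, of the smallest weight on the path, or $0$ if there is no red path. Put $c_r(x)=M(x)$, and define
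\[
\varphi_x(v)=c_v(x)/M(x).
\]
The red edges of the support do not connect $V$, so $\min\varphi_x=0$. Thus $\varphi_x$ is a height function, and it depends continuously on $x$. If $uv$ is a red edge of weight $M(x)$, then $c_u(x)=c_v(x)$. So the support of $x$ has an edge whose endpoints have equal height under $\varphi_x$. Therefore,
\begin{equation}\label{eq:nofix}
\varphi_x\ne g\quad\text{for every height function $g$ and every point $x$ of $\mathcal Y(g)$.}
\end{equation}

Let $\Gamma$ be the space of height functions. It is triangulated by the simplices spanned by the indicator functions of chains of sets $S$ with $r\in S\subsetneq V$. Taking complements identifies this triangulation with the barycentric subdivision of the simplex on $V\setminus\{r\}$. So $\Gamma$ is a ball of dimension $n-2$. Its boundary consists of the functions $g$ with $g(v)=1$ for some $v\neq r$. On the relative interior of a simplex $\tau$, the poset $\mathcal Y(g)$ is constant, and we call it $\mathcal Y(\tau)$. Strict inequalities between heights that hold at some point of $\tau$ also hold in its relative interior. Hence $\mathcal Y(g)\subseteq\mathcal Y(\tau)$ for all $g\in\tau$.

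Consider the space
\[
E=\{(g,x): g\in\Gamma,\ x\text{ a point of }\mathcal Y(g)\},
\]
with its projection $\operatorname{pr}\colon E\to\Gamma$. Moving $g$ linearly to the barycenter of a closed simplex $\tau$ deforms $\operatorname{pr}^{-1}(\tau)$ onto a copy of $\mathcal Y(\tau)$. So $\operatorname{pr}^{-1}(\tau)$ is acyclic by Lemma~\ref{lem:heights}. By induction on the dimension, we can therefore choose an augmentation-preserving chain map from the simplicial chains of $\Gamma$ to the singular chains of $E$ that sends each simplex $\tau$ to a chain in $\operatorname{pr}^{-1}(\tau)$.

Let $\gamma$ be the image of the fundamental cycle of $\partial\Gamma$. It is a cycle in $\operatorname{pr}^{-1}(\partial\Gamma)$, and it is a boundary in $E$. The chain map followed by $\operatorname{pr}$ sends each simplex to a chain in that simplex. So, by the acyclic carrier theorem~\cite{munkres}, $\operatorname{pr}(\gamma)$ generates $\widetilde H_{n-3}(\partial\Gamma)$.

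Let $N$ be the space of real functions on $V\setminus\{r\}$ modulo constants, with the norm $\max-\min$. Distinct height functions give distinct elements of $N$, all of norm at most $1$, and $\partial\Gamma$ is mapped homeomorphically onto the unit sphere. By~\eqref{eq:nofix},
\[
\psi(g,x)=g-\varphi_x
\]
defines a continuous map $E\to N\setminus\{0\}$. Hence $\psi(\gamma)$ is a boundary in $N\setminus\{0\}$. On the other hand, if $g\in\partial\Gamma$ and $0\le\lambda<1$, then $g-\lambda\varphi_x$ has norm at least $1-\lambda>0$. So, on $\operatorname{pr}^{-1}(\partial\Gamma)$, the map $\psi$ is homotopic to $\operatorname{pr}$ within $N\setminus\{0\}$. It follows that $\psi(\gamma)$ generates $\widetilde H_{n-3}(N\setminus\{0\})\cong\mathbb Z$, a contradiction.
\end{proof}

Theorem~\ref{thm:main} also solves the relaxed problem of~\cite{colored} for all simple drawings and all $k\ge2$, by merging colors. Coloring a given edge set red and all other edges blue yields the second statement below.

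\begin{corollary}
If the edges of $D_n$ are colored with $k\ge2$ colors, then some plane spanning tree uses at most $\lceil k/2\rceil$ of them. Moreover, every set of edges that meets all plane spanning trees of $D_n$ contains a plane spanning tree.
\end{corollary}

\section{Conclusion}

We have shown that the spanning tree theorem of K\'arolyi, Pach, and T\'oth holds in all simple drawings of $K_n$. The coloring enters only in the last step of the proof. Theorem~\ref{thm:link} and Proposition~\ref{prop:attach} concern uncolored drawings, and they may allow other fixed-point arguments for plane subgraphs.

Our proof does not give an efficient way of finding the tree, which suggests the following question.

\begin{problem}
Given the crossing pairs of a simple drawing of $K_n$ and a red-blue coloring of its edges, can a monochromatic plane spanning tree be found in polynomial time?
\end{problem}

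\begin{thebibliography}{10}

\bibitem{colored}
O.~Aichholzer, M.~Hoffmann, J.~Obenaus, R.~Paul, D.~Perz, N.~Seiferth, B.~Vogtenhuber, and A.~Weinberger.
\newblock Plane spanning trees in edge-colored simple drawings of {$K_n$}.
\newblock In {\em Graph Drawing and Network Visualization (GD 2020)}, volume 12590 of {\em LNCS}. Springer, 2020.

\bibitem{bgt}
J.~Bar\'at, A.~Gy\'arf\'as, and G.~T\'oth.
\newblock Monochromatic spanning trees and matchings in ordered complete graphs.
\newblock {\em J. Graph Theory}, 105, 2024.

\bibitem{barmak}
J.~A. Barmak.
\newblock On {Q}uillen's {T}heorem {A} for posets.
\newblock {\em J. Combin. Theory Ser. A}, 118:2445--2453, 2011.

\bibitem{bjorner}
A.~Bj\"orner.
\newblock Topological methods.
\newblock In {\em Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{clm}
W.~Chach\'olski, R.~Levi, and R.~Meshulam.
\newblock On the topology of complexes of injective words.
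\newblock {\em J. Appl. Comput. Topol.}, 4, 2020.

\bibitem{frv}
R.~Fulek and A.~J. Ruiz-Vargas.
\newblock Topological graphs: empty triangles and disjoint matchings.
\newblock In {\em Symp. on Computational Geometry (SoCG 2013)}, pages 259--266. ACM, 2013.

\bibitem{gpt}
A.~Garc\'ia, A.~Pilz, and J.~Tejel.
\newblock On plane subgraphs of complete topological drawings.
\newblock {\em Ars Math. Contemp.}, 20(1):69--87, 2021.
\newblock Statement numbers refer to arXiv:2209.03072.

\bibitem{kpt}
G.~K\'arolyi, J.~Pach, and G.~T\'oth.
\newblock Ramsey-type results for geometric graphs, {I}.
\newblock {\em Discrete Comput. Geom.}, 18:247--255, 1997.

\bibitem{munkres}
J.~R. Munkres.
\newblock {\em Elements of Algebraic Topology}.
\newblock Addison-Wesley, 1984.

\bibitem{quillen}
D.~Quillen.
\newblock Homotopy properties of the poset of nontrivial $p$-subgroups of a group.
\newblock {\em Adv. Math.}, 28:101--128, 1978.

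\end{thebibliography}

\end{document}
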